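\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Prob}[Th]{Problem}
\newtheorem{Ex}[Th]{Example}

\newcommand{\xyFact}{\operatorname{xyFact}}
\newcommand{\TF}{\operatorname{TF}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\LC}{\operatorname{LC}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\hole}{{\circ}}

\begin{document}
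\title[Irreducible factors, the TASEP, and prime permutations]
{Irreducible factors, the inhomogeneous TASEP, and prime permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the inhomogeneous TASEP, particles $1,\ldots,n$ sit on a ring of $n$ sites, and particle $a$ overtakes a larger particle $b$ on its right at rate $x_a-y_{n+1-b}$. Kim and Williams showed that the steady state probability $\psi_w$ of an evil-avoiding permutation $w$ is a product of rates and double Schubert polynomials. We find the factorization of $\psi_w$ into irreducible polynomials over $\CC$ for \emph{every} permutation $w$. Apart from rates, there is exactly one factor for each $k<n$ such that the particles $1,\ldots,k$ occupy consecutive sites and are not followed by $k+1$. Each factor is an explicit flagged version of an $(n-1)$-Schur function. The factors remain irreducible when all $y_i=0$, with the single exception of $h_{n-2}(x_1,x_2)$. We also obtain the complete factorization of Cantini's $\z$-deformed probabilities.
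\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The stationary distributions of exclusion processes are often governed by polynomials from algebraic combinatorics. For the \emph{inhomogeneous totally asymmetric simple exclusion process} (TASEP) on a ring, these are the Schubert polynomials \cite{LW,C,KW}. This paper continues the work of Kim and Williams \cite{KW}, who wrote the probabilities of a special class of states as products. We treat all states, and prove that the resulting products cannot be factored further.

\begin{Def}
A \emph{state} is a permutation $w\in S_n$, written around a ring of $n$ sites. If the letter $a$ is immediately followed by a letter $b>a$, the two are exchanged at rate $x_a-y_{n+1-b}$. There are no other transitions. We write $\psi_w$ for the steady state probabilities, rescaled so that
\[
\psi_{\id}=\prod_{1\le a<b\le n}(x_a-y_{n+1-b})^{b-a-1}.
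\]
We write $w\sim w'$ if the two states differ by a rotation. In that case $\psi_w=\psi_{w'}$.
\end{Def}

Lam and Williams \cite{LW} introduced the case $\y=0$. For this case Ayyer and Linusson \cite{AL} conjectured, and Arita and Mallick \cite{AM} proved, a formula in terms of the multiline queues of \cite{FM}. Aas and Sj\"ostrand \cite{AS} found a product identity for states in which the small letters are adjacent. Cantini \cite{C} added the parameters $\y$ and a deformation by parameters $\z$, extended the product identity, and expressed $n$ of the probabilities through double Schubert polynomials. Recently Defant \cite{D} obtained a coefficient formula for the deformed probabilities and used it to prove the positivity conjectures of Lam--Williams and of Cantini.

Write $a\to b\to c$ if the letters $a,b,c$ occur in this cyclic order in $w$, and following \cite{KW} let
\[
\xyFact(w)=\prod_{k=1}^{n-2}\ \prod_{\substack{b\ge k+2\\ k\to k+1\to b}}\ \prod_{a=1}^{k}(x_a-y_{n+1-b}).
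\]
The main theorem of Kim and Williams \cite[Theorem 1.11]{KW} expresses $\psi_w/\xyFact(w)$ as a product of double Schubert polynomials when $w_1=1$ and $w$ is \emph{evil-avoiding}, meaning that it avoids $2413$, $4132$, $4213$ and $3214$. This covers $O((2+\sqrt2)^n)$ of the $(n-1)!$ rotation classes. Two definitions allow us to remove the hypothesis.

\begin{Def}\label{def:prime}
For $1\le a\le n-2$, let $m_a=m_a(w)$ be the number of letters greater than $a+1$ that one passes when walking to the right from $a$ to $a+1$. This number records where $a$ is inserted into the cyclic order of $a+1,\ldots,n$. Hence $w\mapsto(m_1,\ldots,m_{n-2})$ is a bijection from rotation classes to integer vectors with $0\le m_a\le n-1-a$.

We call $k\le n-2$ a \emph{break} of $w$ if the letters $1,\ldots,k$ occupy consecutive sites of the ring, in any order, and $m_k>0$. The second condition says that the letter after these sites is not $k+1$. We call $w$ \emph{prime} if it has exactly one break.

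Let $k_1<\cdots<k_\nu$ be the breaks of $w$, and put $k_{\nu+1}=n-1$. The \emph{prime components} of $w$ are the states $w^{(1)},\ldots,w^{(\nu)}$, defined up to rotation by
\[
m_a(w^{(i)})=\begin{cases}m_a(w)&\text{if }k_i\le a<k_{i+1},\\0&\text{otherwise.}\end{cases}
\]
\end{Def}

\begin{table}[h]
\centering
\begin{tabular}{|c c c c|}
\hline
$w$ & $(m_a)$ & breaks & prime components\\
\hline
13254 & $(1,2,1)$ & $1,3$ & 13245, 12354\\
15432 & $(3,2,1)$ & $1,2,3$ & 13452, 12453, 12354\\
13524 & $(2,1,1)$ & $1$ & 13524\\
14325 & $(2,2,1)$ & $1$ & 14325\\
146352 & $(4,2,1,1)$ & $1,2$ & 134562, 124635\\
\hline
\end{tabular}
\medskip
\caption{Examples of prime components. The last three states are not evil-avoiding.}
\end{table}

\begin{Def}\label{def:F}
Given $w\in S_n$, define partitions
\[
\mu=\bigl((n-2)^{m_{n-2}},\ldots,1^{m_1}\bigr),\qquad
\kappa=\bigl(n-1,(n-2)^{m_{n-2}+1},\ldots,1^{m_1+1}\bigr),
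\]
where exponents denote multiplicities, and let $\ell$ be the length of $\mu$. We let $F_w(\x;\y)$ be the coefficient of $t_1^{\mu_1}\cdots t_\ell^{\mu_\ell}$ in
\begin{equation}\label{eq:F}
\prod_{\substack{1\le i<j\le \ell\\ j-i\le n-1-\mu_i}}\Bigl(1-\frac{t_j}{t_i}\Bigr)
\prod_{j=1}^{\ell}\frac{(1+x_1t_j)\cdots(1+x_{\kappa_j}t_j)}{(1+y_1t_j)\cdots(1+y_{n-\mu_j}t_j)},
\end{equation}
where the last $\ell$ fractions are expanded as power series in the $t_j$.
\end{Def}

If each of these fractions is replaced by $\sum_d h_dt_j^d$, the coefficient becomes the ungraded $(n-1)$-Schur function of $\mu$, by the raising operator formula of Blasiak, Morse, Pun and Summers \cite{BMPS}. So $F_w$ is a flagged double version of the conjugate of that function.

\begin{Ex}
For $w=1324$ we have $\mu=(2,1)$ and $\kappa=(3,2,2,1,1)$. Thus $F_w(\x;0)=e_2(x_1,x_2,x_3)\,e_1(x_1,x_2)-e_3(x_1,x_2,x_3)$, which is the Schubert polynomial $\mathfrak S_{1432}$.
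\end{Ex}

Here is our main result.

\begin{Th}\label{thm:main1}
Let $w\in S_n$ be any state, with prime components $w^{(1)},\ldots,w^{(\nu)}$. Then
\begin{equation}\label{eq:main}
\psi_w=\xyFact(w)\prod_{i=1}^{\nu}F_{w^{(i)}}(\x;\y),
\end{equation}
and each $F_{w^{(i)}}$ is irreducible in $\CC[\x,\y]$. Prime states that are not rotations of each other give non-proportional polynomials, and none of these is proportional to a rate.
\end{Th}

We deduce it from the following result, which gives the complete factorization for the original chain of Lam and Williams.

\begin{Th}\label{thm:main0}
Let $w\in S_n$ be prime. If $w\not\sim 2134\cdots n$, then $F_w(\x;0)$ is irreducible in $\CC[\x]$. If $w\sim2134\cdots n$, then
\[
F_w(\x;0)=h_{n-2}(x_1,x_2)=\prod_{\zeta^{n-1}=1,\ \zeta\ne1}(x_1-\zeta x_2).
\]
\end{Th}

Whatever complex numbers are substituted for $\y$, the top-degree part of $F_w$ is $F_w(\x;0)$. So, outside the exceptional case, the factors stay irreducible under every such substitution. Unique factorization also gives the following.

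\begin{Cor}
For a prime state $v$, the polynomial $F_v$ divides $\psi_w$ if and only if $v$ is a prime component of $w$. In particular, the greatest common divisor of $\psi_w/\xyFact(w)$ and $\psi_{w'}/\xyFact(w')$ is the product of the $F_v$ over the common prime components $v$ of $w$ and $w'$.
\end{Cor}

\begin{Rem}
The double Schubert polynomials in \cite[Theorem 1.11]{KW} are the $F_v$ for which $v_1=1$ and $v^{-1}$ has one descent. Such a $v$ is prime. Hence for evil-avoiding $w$, equation \eqref{eq:main} is the formula of Kim and Williams. At the other extreme, the letters $1,\ldots,k$ are consecutive in a proportion $n/\binom nk$ of all states. So $\psi_w/\xyFact(w)$ is irreducible for all but a proportion $O(1/n)$ of the states.
\end{Rem}

\begin{Rem}
The main new point is irreducibility. The identity \eqref{eq:main} combines the product identity of \cite{AS,C} with a coefficient formula derived from Cantini's exchange equations. The formula of Defant \cite{D} has the same origin, and we do not claim the existence of such a formula as new. We prove the version that we need. For Schur polynomials, irreducibility was studied by Dvornicich and Zannier \cite{DZ} and by Rajan \cite{R}. Their results include the cases of Theorem \ref{thm:main0} in which $F_w(\x;0)$ is a Schur polynomial, but we do not use them.
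\end{Rem}

Section \ref{sec:background} collects the known results that we use, and Section \ref{sec:product} establishes \eqref{eq:main}. In Section \ref{sec:expansions} we expand the probabilities in the ratios $x_{a+1}/x_a$. Section \ref{sec:proof} uses these expansions to prove Theorems \ref{thm:main1} and \ref{thm:main0}. Section \ref{sec:z} treats the $\z$-deformation, and Section \ref{sec:future} lists some questions. Two technical lemmas, one of them an arithmetic irreducibility criterion, are proved in Appendix \ref{sec:technical}.

\section{Background on exchange equations and multiline queues}\label{sec:background}

\subsection{Cantini's deformation}
Cantini's deformed probabilities $\psi_w(\z)$ are polynomials in $\x$, $\y$ and $z_1,\ldots,z_n$. We put
\[
\xi_i=-1/z_i,\qquad \phi_w=\psi_w(\z)/(z_1\cdots z_n)^{n-1},\qquad \bar y_b=y_{n+1-b},
\]
and
\[
A_k(t)=\prod_{a=1}^k(1+x_at),\qquad
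\Gamma_k(\xi_1,\ldots,\xi_k)=\prod_{i=1}^k\Bigl(A_{i-1}(\xi_i)\prod_{b=i+1}^k(1+\bar y_b\xi_i)\Bigr).
\]
Let $s_lw$ be $w$ with the letters at sites $l$ and $l+1$ exchanged, and let $\partial_lf=(f-f|_{\xi_l\leftrightarrow\xi_{l+1}})/(\xi_l-\xi_{l+1})$. In these variables Cantini's results read as follows.

\begin{Prop}[{\cite{C}, see \cite[Proposition 4.2]{KW}}]\label{prop:exchange}
Each $\phi_w$ is a polynomial in $\xi_1,\ldots,\xi_n$ with constant term $\psi_w$. It is unchanged when the letters and the variables $\xi_i$ are rotated together. We have $\phi_{\id}=\psi_{\id}\Gamma_n$, and if $w_l=b>a=w_{l+1}$, then
\begin{equation}\label{eq:exchange}
\phi_{s_lw}=\frac{(1+\bar y_b\xi_l)(1+x_a\xi_{l+1})}{x_a-\bar y_b}\,\partial_l\phi_w .
\end{equation}
\end{Prop}

The \emph{trivial factor} $\TF(w)$ of \cite{KW} is the product of $\xyFact(w)$ and the following linear forms. For each letter $a$, take $z_i-x_a$ for every site $i$ in the maximal run of letters greater than $a$ that follows $a$. For each letter $b$, take $z_i-\bar y_b$ for every site $i$ in the maximal run of letters less than $b$ that precedes $b$. All these linear forms divide $\psi_w(\z)$ \cite[Section 5.2]{C}.

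\begin{Prop}[{\cite[Theorem 20]{C}, \cite[Lemma 7.12 and Corollary 7.14]{KW}}]\label{prop:sum}
For $u\in S_k$ and $v\in S_{n-k}$, let $u\oplus v=(u_1,\ldots,u_k,v_1+k,\ldots,v_{n-k}+k)$. The identity
\[
f(u\oplus v)\,f(\id)=f(u\oplus\id)\,f(\id\oplus v)
\]
holds when $f(w)$ is any of $\psi_w(\z)$, $\psi_w$, $\TF(w)$ and $\xyFact(w)$.
\end{Prop}

We also need the rectangular case of the Kim--Williams formula. Write $X_i=\{x_1,\ldots,x_i\}$ and $Y_i=\{y_1,\ldots,y_i\}$.

\begin{Prop}[{\cite[Theorem 1.11 and Corollary 6.10]{KW}}]\label{prop:rect}
Let $k,m\ge1$ with $k+m<n$, and let $w=(1,\ldots,k,\,n-m+1,\ldots,n,\,k+1,\ldots,n-m)$. This is the state whose only nonzero $m_a$ is $m_k=m$. Then $\psi_w=\xyFact(w)\,s_{(m^k)}(X_{n-m}-Y_{n-k})$.
\end{Prop}

\subsection{Multiline queues}
Now let $\y=0$. A \emph{word of rank $N$}, for $1\le N<n$, is an arrangement on the ring of the particles $1,\ldots,N$ and of $n-N$ holes $\hole$. Holes count as larger than all particles, and particle $a$ overtakes a larger letter at rate $x_a$. A state is a word of rank $n-1$, with $n$ as its hole. We write $v_{\le N}$ for the word obtained from $v$ by turning all particles greater than $N$ into holes.

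\begin{Def}\label{def:queue}
Let $u$ be a word of rank $N-1$, and let $S$ be a set of at least $N-1$ sites. The particles $1,\ldots,N-1$ of $u$, in this order, each move zero or more steps to the left, and stop at the first site of $S$ at which no earlier particle has stopped. A site outside $S$ is \emph{$a$-covered} if $a$ is the smallest particle that visits it. The starting site counts as visited. The \emph{weight} of this procedure is the product of one factor $x_N/x_a$ for each $a$-covered site, over all $a$.

For $v$ of rank $N$, we write $u\rightsquigarrow v$ if, with $S$ the set of sites of particles in $v$, every particle of $u$ stops at its site in $v$. Put $\rho_v=1$ in rank $1$, and in higher rank
\[
\rho_v=\sum_{u\rightsquigarrow v}\wt(u\rightsquigarrow v)\,\rho_u .
\]
\end{Def}

This is the generating function for multiline queues, built one row at a time, with a common monomial removed.

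\begin{Th}[{\cite{AM}, see \cite[Theorem 8.4]{KW}}]\label{thm:MLQ}
The $\rho_v$ are proportional to the steady state probabilities of the TASEP on words of rank $N$.
\end{Th}

\section{Prime permutations and the product formula}\label{sec:product}

\begin{Prop}\label{prop:formula}
For every $w\in S_n$ we have $\psi_w=\xyFact(w)F_w$. Moreover $\xyFact(w)$ divides $\psi_w(\z)$.
\end{Prop}

\begin{proof}
We build $w$ from the identity as in \cite[Definition 10.2]{KW}. At every moment some letters $1,\ldots,k$ form an increasing \emph{block}, and initially $k=n$. Put $m_{n-1}=0$. For $k=n-1,\ldots,1$, stage $k$ first drops the letter $k+1$ from the block. It then repeats $m_k$ times the following \emph{pass}: the letter just before the block is moved to just after it. The final state is a rotation of $w$.

Throughout, $\phi=\Gamma_k\Phi$, where $\Gamma_k$ is evaluated at the variables of the block and $\Phi$ is symmetric in them. To describe how $\Phi$ changes, say that a letter $b$ \emph{leaves} a block of size $k$ when it is dropped or completes a pass. If its site has the variable $t$, the \emph{exit factor} is
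\[
A_k(t)\prod_{\xi\text{ in the block}}(1+\bar y_b\xi).
\]
By the definition of $\Gamma_k$, a drop multiplies $\Phi$ by the exit factor. For a pass, rotate so that $b$ starts at site $1$. By Lemma \ref{lem:pass}, the pass applies $\partial_k\cdots\partial_1$ to $\Phi$, divides by $\prod_{a\le k}(x_a-\bar y_b)$, and multiplies by the exit factor.

The letters that pass during stage $k$ are the $b\ge k+2$ with $k\to b\to k+1$ in $w$. Since $\psi_{\id}=\prod_k\prod_{b\ge k+2}\prod_{a\le k}(x_a-\bar y_b)$, the divisions turn $\psi_{\id}$ into $\xyFact(w)$. This proves the second assertion.

To find the constant term, we work with power series modulo the ideal generated by the symmetric polynomials in $\xi_1,\ldots,\xi_n$ that vanish at $0$. This ideal is stable under rotations and under the $\partial_l$. The exit factor becomes
\[
A_k(t)\prod_{\xi\text{ outside the block}}(1+\bar y_b\xi)^{-1}.
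\]
Also $\partial_k\cdots\partial_1\xi_1^d=h_{d-k}(\xi_1,\ldots,\xi_{k+1})\equiv(-1)^{d-k}e_{d-k}(\xi_{k+2},\ldots,\xi_n)$. So if $\Phi$ is represented by a series in the outside variables $\xi_1,\xi_{k+2},\ldots,\xi_n$, then $\partial_k\cdots\partial_1\Phi$ is represented by the coefficient of $\xi_1^k$ in $\Phi\prod_{i\ge k+2}(1-\xi_i/\xi_1)$. Thus $\Phi$ is always represented by a series in the outside variables.

Let $t_j$ be the variable of the site of the $j$th exit. This exit takes place during stage $\kappa_j$. Letters re-enter the block in the order in which they left it. So the $j$th pass extracts the coefficient of $t_j^{\mu_j}$, and at that moment the outside variables are $t_j,\ldots,t_{j+n-1-\mu_j}$. Their sites carry the letters $b>\mu_j$, and the latest exit of each such letter has contributed a factor $(1+\bar y_bt_j)^{-1}$. At the end we set $t_j=0$ for $j>\ell$. The result is the coefficient in \eqref{eq:F}.
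\end{proof}

\begin{Cor}\label{cor:sym}
The polynomial $F_w$ is homogeneous of degree $|\mu|$ and symmetric in $x_1,x_2$. If $1\to2\to3$ in $w$, it is symmetric in $x_1,x_2,x_3$.
\end{Cor}

\begin{proof}
Homogeneity is clear from \eqref{eq:F}. The partition $\kappa$ has $\ell+n-2-m_1\ge\ell$ parts that are at least $2$. It has $\ell+n-3-m_1-m_2$ parts that are at least $3$, and $1\to2\to3$ implies $m_1+m_2\le n-3$.
\end{proof}

\begin{Prop}\label{prop:product}
The prime components of $w$ are prime, and $F_w=\prod_iF_{w^{(i)}}$.
\end{Prop}

\begin{proof}
If $m_1=\cdots=m_{k-1}=0$, then $1,2,\ldots,k$ are consecutive. So the least $k$ with $m_k>0$ is a break, and the cases $\nu\le1$ follow. Otherwise let $k=k_2$ and write $w\sim u\oplus v$ with $u\in S_k$. The state $u\oplus\id$ has vector $(m_1,\ldots,m_{k-1},0,\ldots,0)$, and its only break is $k_1$. The state $\id\oplus v$ has vector $(0,\ldots,0,m_k,\ldots,m_{n-2})$, and its breaks are $k_2,\ldots,k_\nu$. Propositions \ref{prop:sum} and \ref{prop:formula} give $F_w=F_{u\oplus\id}F_{\id\oplus v}$, and we conclude by induction on $\nu$.
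\end{proof}

\section{Expansions of steady state probabilities}\label{sec:expansions}

In this section $\y=0$. We put $q_a=x_{a+1}/x_a$ and $[m]_q=1+q+\cdots+q^{m-1}$.

\subsection{Expansions in the last variable}

\begin{Lemma}\label{lem:last}
Let $v$ be a word of rank $N\ge2$.
\begin{enumerate}
\item[(a)] $\rho_v$ lies in $\Z[q_1,\ldots,q_{N-1}]$ and has constant term $1$. Setting $q_{N-1}=0$ gives $\rho_{v_{\le N-1}}$.
\item[(b)] The degree of $\rho_v$ in $q_{N-1}$ is $n-N-\tau$, where $\tau$ is the length of the run of holes that follows $N$.
\item[(c)] We have $\rho_{12\cdots N\hole\cdots\hole}=1$. For a state $w$ we have $F_w(\x;0)=\x^\lambda\rho_w$, where $\lambda_a=m_a+\cdots+m_{n-2}$.
\item[(d)] If $v=B\,\hole^m\,N\,\hole\cdots\hole$, with $B$ an arrangement of $1,\ldots,N-1$, then
\[
\rho_v=\rho_{v_{\le N-1}}\,\eta_m,\qquad\text{where }\eta_m=h_m(x_N/x_1,\ldots,x_N/x_{N-1},1).
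\]
\end{enumerate}
\end{Lemma}

\begin{proof}
An $a$-covered site contributes $q_a\cdots q_{N-1}$. If no site is covered, then no particle moves. This gives (a).

No particle visits the site of $N$, since it would stop there. So the $\tau$ holes after $N$ are never covered. All other holes are covered if each particle $a<N$ starts at the end of the run of holes that follows it. This gives (b). Parts (a) and (b) give the first claim of (c). Then Theorem \ref{thm:MLQ} gives $\rho_w=\psi_w/\psi_{\id}$, and the second claim follows from $\psi_{\id}/\xyFact(w)=\x^\lambda$.

For (d), the case $m=0$ follows from (a) and (b). For $m\geq 1$, fill the holes to obtain a state $B\oplus v'$ such that $\id\oplus v'$ is the state of Proposition \ref{prop:rect} with $k=N-1$. By Proposition \ref{prop:sum},
\[
\rho_{B\oplus v'}=\rho_{B\oplus\id}\cdot s_{(m^{N-1})}(X_{n-m})/(x_1\cdots x_{N-1})^m.
\]
Now set $q_N=q_{N+1}=\cdots=0$ and use $s_{(m^{N-1})}(X_N)=(x_1\cdots x_N)^mh_m(x_1^{-1},\ldots,x_N^{-1})$.
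\end{proof}

\begin{Lemma}\label{lem:jump}
Let $N\ge3$ and $v=B\,\hole^r\,1\,\hole^p\,N\,\hole^e$, where $B$ is an arrangement of $2,\ldots,N-1$ and $r\ge1$. Let $u_0=B\,\hole^{r+p+1}\,1\,\hole^e$. Then the coefficient of $q_{N-1}^{p+1}$ in $\rho_v$ is congruent to $-(q_1\cdots q_{N-2})^{p+1}\rho_{u_0}$ modulo $\rho_{v_{\le N-1}}$.
\end{Lemma}

\begin{proof}
Write $\bar v=v_{\le N-1}$, and run the procedure of Definition \ref{def:queue} with $S$ the set of sites of particles in $\bar v$. Let $U$ be the set of words $u$ that it sends to $\bar v$. Let $T_d$ be the sum of $\rho_u$ times the weight, over those $u\in U$ that cover exactly $d$ sites. Every term of $T_d$ has degree $d$ in $q_{N-1}$.

For a hole $i$ of $\bar v$, let $\bar v[i]$ be $\bar v$ with $N$ placed at $i$. Then $u\rightsquigarrow\bar v[i]$ if and only if $u\in U$ and $u$ does not cover $i$, and the weights agree. Hence
\[
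\sum_i\rho_{\bar v[i]}=\sum_d(n-N+1-d)\,T_d .
\]
Turning $N$ into a hole projects the chain of rank $N$ onto the chain of rank $N-1$. So the left side equals $Z\rho_{\bar v}$ with $Z$ independent of $\bar v$, and the sorted word shows that $Z\in\Z[\q]$. Therefore $\rho_{\bar v}$ divides $T_d$ for $d\le n-N$. This includes $d=p+1$, since $r\ge1$.

The part of $\rho_v$ of degree $p+1$ in $q_{N-1}$ is $T_{p+1}$ minus the terms that cover the site of $N$. In such a term, the covered sites are exactly this site and the $p$ holes before it. In particular the hole after $B$ is not covered. So the particles of $B$ start on the sites of $B$, and therefore do not move. It follows that $1$ starts at the site of $N$. Thus $u=u_0$, with weight $(x_N/x_1)^{p+1}$.
\end{proof}

\subsection{Expansions in the first two variables}
We write $v\setminus1$ for the word obtained by deleting the particle $1$ together with its site, and similarly $v\setminus\{1,2\}$. The other particles keep their labels and rates, and all earlier notions apply with shifted indices.

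The \emph{bond} $l$ of a word $u$ joins the sites $l$ and $l+1$. Its \emph{current} is
\[
J_l(u)=\begin{cases}x_a\rho_u&\text{if }a=u_l<u_{l+1},\\-x_a\rho_{s_lu}&\text{if }u_l>u_{l+1}=a,\\0&\text{if both sites are holes.}\end{cases}
\]
Stationarity is the statement that $\sum_lJ_l(u)=0$ for all $u$.

\begin{Lemma}\label{lem:one}
Let $u$ be a word on $n-1\ge2$ sites with particles $2,\ldots,N$. Let $u^i$ be obtained by inserting $1$ into the bond $i$. Then $\rho_{u^i}|_{q_1=0}=\rho_u$, and $x_1(\rho_{u^i}-\rho_{u^{i-1}})\to J_i(u)$ as $x_1\to\infty$.
\end{Lemma}

\begin{proof}
Keeping the numbering of the bonds of $u$, stationarity at $u^i$ reads
\begin{equation}\label{eq:one}
x_1(\rho_{u^i}-\rho_{u^{i-1}})+\sum_{l\ne i}J_l(u^i)=0.
\end{equation}
All the $\rho$'s are polynomials in $1/x_1$. So $c(u)=\rho_{u^i}|_{q_1=0}$ does not depend on $i$. Summing \eqref{eq:one} over $i$ cancels the first terms and counts each bond $n-2$ times. Hence $c$ is stationary for the smaller chain. It equals $1$ on the sorted word, so $c(u)=\rho_u$. The second claim follows from \eqref{eq:one} and $\sum_lJ_l(u)=0$.
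\end{proof}

By \emph{axis $a$} we mean the line on which $q_b=0$ for all $b\ne a$. Define $m_a(v)$ for words as in Definition \ref{def:prime}, counting holes. Lemma \ref{lem:one} and Lemma \ref{lem:last}(a),(d) show that
\begin{equation}\label{eq:axis}
\text{the restriction of $\rho_v$ to axis $a$ is }[m_a(v)+1]_{q_a}.
\end{equation}

\begin{Lemma}\label{lem:two}
Let $v$ have rank $N\ge3$, and put $u=v\setminus\{1,2\}$ and $m=m_1(v)$. Suppose that $1$ sits in the bond $i$ of $u$, so that $2$ sits in the bond $j=i+m$. Put
\[
D(v)=x_3^{-1}\sum_{i<l\le j}J_l(u)\in\Z[q_3,q_4,\ldots].
\]
Then $\rho_v=[m+1]_{q_1}\rho_u+q_2f+O(q_2^2)$, where $f\equiv D(v)$ modulo $[m+1]_{q_1}$.
\end{Lemma}

\begin{proof}
Write $q=q_1$ and $[m]=[m]_q$. For fixed $u$, regard $\rho_v$ as a function of the pair $(i,j)$, where $0\le j-i\le n-2$ and pairs are taken modulo a simultaneous shift by $n-2$. Stationarity reads
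\begin{equation}\label{eq:two}
(\mathcal M\rho)(i,j)+x_1^{-1}\sum_{l\ne i,j}J_l(v)=0,
\end{equation}
where
\[
(\mathcal Mg)(i,j)=\begin{cases}
(1+q)g(i,i)-g(i-1,i)&\text{if }m=0,\\
(1+q)g(i,j)-g(i-1,j)-q\,g(i,j-1)&\text{if }0<m<n-2,\\
g(i,j)-g(i,i)-q\,g(i,j-1)&\text{if }m=n-2.
\end{cases}
\]
This is the balance operator of the irreducible chain in which only $1$ and $2$ jump. So the values of $\mathcal Mg$ sum to zero, and the kernel of $\mathcal M$ has dimension one. The identity $(1+q)[m]=[m+1]+q[m-1]$, together with the two boundary cases, shows that the kernel is spanned by $[m+1]$.

The second term of \eqref{eq:two} is divisible by $x_3/x_1=q\,q_2$. Hence $\rho_v|_{q_2=0}=c(u)[m+1]$ for some $c(u)$. Take the coefficient of $q_2$ in \eqref{eq:two} and sum over all pairs. By rotational symmetry every bond of $u$ receives the same nonzero weight, so $c$ is stationary. It equals $1$ on the sorted word, so $c(u)=\rho_u$.

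Choose a periodic sequence of polynomials $C_l$ with $C_l-C_{l-1}=J_l(u)/x_3$. The coefficient of $q_2$ in \eqref{eq:two} now says that
\[
(\mathcal Mf)(i,j)=\begin{cases}q[m+1](C_i-C_{i-1}+C_j-C_{j-1})&\text{if }0<m<n-2,\\ q[m+1](C_i-C_{i-1})&\text{if }m=0\text{ or }m=n-2.\end{cases}
\]
Substitution in the three cases shows that $g(i,j)=q[m]C_i+[m+2]C_j$ is a solution. So $f=g+c'[m+1]$, and the case $m=0$ shows that $c'$ is a polynomial. Finally $q[m]\equiv-1$ and $[m+2]\equiv1$ modulo $[m+1]$, so $f\equiv C_j-C_i=D(v)$.
\end{proof}

\begin{Lemma}\label{lem:unit}
If $w$ is a state with $0<m_1(w)<n-2$, then some coefficient of $D(w)$ is $\pm1$.
\end{Lemma}

\begin{proof}
Let $u$ be a word with exactly one hole. Let $\Sigma$ be the sum of the currents over the bonds crossed in walking to the right from one site to a different site. It suffices to show that the Laurent polynomial $\Sigma$ has a coefficient $\pm1$. We use induction on the number of sites. Let $c$ be the smallest particle.

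If $c$ is at an end of the walk, then exactly one of its two bonds is crossed, and the monomial $x_c$ has coefficient $\pm1$ in $\Sigma$. This includes the case of two sites. Otherwise both or neither of its bonds are crossed. By Lemma \ref{lem:one}, as $x_c\to\infty$ the sum $\Sigma$ tends to the corresponding sum for $u\setminus c$, and the induction hypothesis applies.
\end{proof}

\section{Proof of Theorems \ref{thm:main1} and \ref{thm:main0}}\label{sec:proof}

The exceptional case of Theorem \ref{thm:main0} is Proposition \ref{prop:rect} with $k=1$ and $m=n-2$. We prove the other case by induction on $n$. It is vacuous for $n\le3$. The plan is to follow the roots of the polynomials \eqref{eq:axis}. We show that every irreducible factor accounts for some of these roots, and that one factor accounts for all of them.

Let $\y=0$ and $n\ge4$, and let $w\not\sim2134\cdots n$ be prime. Write $F=F_w$, $m_a=m_a(w)$ and $w'=w\setminus1$. Then $m_1<n-2$. Indeed, otherwise $2$ immediately precedes $1$, and the least $a\ge2$ with $m_a>0$ is a second break. Let $\sigma_a$ denote the exchange of $x_a$ and $x_{a+1}$. We identify polynomials that differ by a nonzero scalar.

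Since $F=\x^\lambda\rho_w$ is homogeneous, each divisor of $F$ can be written as $G=\x^\gamma g$, where $g$ divides $\rho_w$ in $\CC[\q]$ and has constant term $1$. The degree of $G$ in $x_1$ is $\gamma_1$. Let $G^{\tp}$ be the coefficient of $x_1^{\gamma_1}$, which corresponds to $g|_{q_1=0}$. By Lemma \ref{lem:one}, $F^{\tp}=F_{w'}$. We say that $G$ (or $g$) \emph{meets} axis $a$ if $g$ is not constant on it.

Proposition \ref{prop:product} and the induction hypothesis give the following.
\begin{enumerate}
\item[(H)] The polynomials of the prime components of $w'$ have product $F_{w'}$ and meet disjoint sets of axes. Each is irreducible, except possibly $h_{n-3}(x_2,x_3)$, which occurs only if $m_2=n-3$ and meets only axis $2$. In particular $F_{w'}$ is squarefree, and each of its irreducible factors involves $x_2$ and meets some axis.
\end{enumerate}

\begin{Lemma}\label{lem:step1}
If $m_a>0$, then exactly one irreducible factor of $F$ meets axis $a$, and it has multiplicity one.
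\end{Lemma}

\begin{proof}
The polynomial $[m_a+1]_{q_a}$ is squarefree, so it suffices to show that its roots cannot be shared between two factors. For $a\ge3$, and for $a=2$ with $m_2<n-3$, this follows from (H). For $a=1$, Lemmas \ref{lem:two} and \ref{lem:unit} let us apply Lemma \ref{lem:criterion} to $\rho_w$, with $(s,t)=(q_1,q_2)$ and $d=1$.

It remains to treat $a=2$ with $m:=m_2=n-3$. Then $w_{\le3}\sim u^i$, where $u=3\,2\,\hole^m$ and $1\le i\le m+2$. We apply Lemma \ref{lem:criterion} to $\rho_{u^i}$ with $(s,t)=(q_2,q_1)$. The coefficient of $q_1^0$ is $\rho_u=[m+1]_{q_2}$.

By Lemma \ref{lem:last}(d), $\rho_{u^1}=h_m(q_1q_2,q_2,1)$. Its coefficient of $q_1$ is $q_2[m]_{q_2}\equiv-1$ modulo $\rho_u$. By Lemma \ref{lem:one}, passing from $u^{i-1}$ to $u^i$ changes this coefficient by $J_i(u)/x_2$. This is $\rho_u$ for $i=2$ and $0$ for $3\le i\le m+1$. So the criterion applies with $d=1$ when $i\le m+1$.

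Finally $u^{m+2}\sim1\,3\,2\,\hole^m$. In Definition \ref{def:queue} only the particle $2$ can move, so
\[
\rho_{u^{m+2}}=\sum_{j=0}^mq_2^j\,[j+2]_{q_1}=\rho_u+q_1\rho_u+q_1^2(\rho_u-1)+\cdots.
\]
Here the criterion applies with $d=2$.
\end{proof}

\begin{Lemma}\label{lem:step2}
Every irreducible factor of $F$ involves $x_1$ and meets some axis.
\end{Lemma}

\begin{proof}
Suppose that an irreducible factor $P$ does not involve $x_1$. Then $P$ divides $F_{w'}$, so it involves $x_2$. By Corollary \ref{cor:sym}, $\sigma_1P$ is a different irreducible factor of $F$. It does not involve $x_2$, so $(\sigma_1P)^{\tp}$ is constant by (H). In other words, the leading coefficient of $P$ in $x_2$ is constant, and $P$ meets only axis $2$.

By (H) and Proposition \ref{prop:rect}, we get $P=h_m(x_2,\ldots,x_N)$ with $m=m_2\ge1$ and $N=n-m\ge3$. (If $P$ is a linear factor of $h_{n-3}(x_2,x_3)$, then Lemma \ref{lem:step1} forces $m=1$, and the formula still holds.) The divisor of $\rho_w$ that corresponds to $P\cdot\sigma_1P$ involves only $q_1,\ldots,q_{N-1}$, so it divides $\rho_{w_{\le N}}$. It has degree $2m$ in $q_{N-1}$. This contradicts Lemma \ref{lem:last}(b), and proves the first claim.

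Now suppose that an irreducible factor $G$, of degree $d$, meets no axis. By (H), $G^{\tp}$ is constant, so $G=x_1^dg$. As $G$ does not meet axis $1$, we have $G(x_1,x_2,0,\ldots,0)=x_1^d$. So $x_2^d$ is the only term of $\sigma_1G$ that is free of $x_3,x_4,\ldots$. Write $\sigma_1G=\x^{\gamma}g'$ as above. The term $\x^\gamma$ has the least total degree in $x_3,x_4,\ldots$, so $\x^\gamma=x_2^d$. Then $\gamma_1=0$, contrary to the first claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main0}]
Let $k$ be the break of $w$, which is the least index with $m_k>0$. Let $G=\x^\gamma g$ be the irreducible factor that meets axis $k$. By Lemmas \ref{lem:step1} and \ref{lem:step2}, it suffices to show that $G$ meets every axis $a$ with $m_a>0$. Suppose not, and take the least $a>k$ for which this fails.

Then $a$ is a break of $w'$. Otherwise, by (H), one irreducible factor of $F_{w'}$ would meet both axis $a$ and an earlier axis, and it would divide $G^{\tp}$. On the other hand, $a$ is not a break of $w$. So in $w$ the letters $2,\ldots,a$ form a consecutive string $B$, and $1$ is not adjacent to $B$. In particular $m_1>0$, so $k=1$. Put $N=a+1$, $m=m_a$ and $v=w_{\le N}$. Up to rotation, $v$ has one of the forms
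\begin{align}
v&=B\,\hole^r\,1\,\hole^p\,N\,\hole^e&&\text{with }r\ge1\text{ and }r+p=m,\label{eq:formA}\\
v&=B\,\hole^m\,N\,\hole^r\,1\,\hole^e&&\text{with }e\ge1.\label{eq:formB}
\end{align}
Write $\rho_w=gg^*$, and set $q_N=q_{N+1}=\cdots=0$ without changing notation. Then $\rho_v=gg^*$. The restriction of $g$ to axis $1$ is $[m_1+1]_{q_1}$, and the restriction of $g^*$ to axis $a$ is $[m+1]_{q_a}$.

\emph{Case 1: $v$ has the form \eqref{eq:formA}.} By Lemma \ref{lem:last}(b), $\rho_v$ has degree $m$ in $q_a$. So $g$ does not involve $q_a$, and it divides the coefficient of every power of $q_a$ in $\rho_v$. By Lemma \ref{lem:jump}, $g$ divides $\rho_{u_0}$. We have $m_1(u_0)=m_1-p-1\ge0$. Restricting to axis $1$, we find that $[m_1+1]_{q_1}$ divides $[m_1-p]_{q_1}$, which is impossible.

\emph{Case 2: $v$ has the form \eqref{eq:formB}, and $a\ge3$.} Let $u=v\setminus\{1,2\}=B'\,\hole^m\,N\,\hole^{r+e}$, where $B'$ is not empty. By Lemma \ref{lem:two}, at $q_2=0$ the polynomial $g$ is divisible by $[m_1+1]_{q_1}$, and $g^*$ becomes a divisor $g_0^*$ of $\rho_u$. Set $q_1$ equal to a root of $[m_1+1]_{q_1}$ and compare the coefficients of $q_2$ in $\rho_v=gg^*$. This shows that $g^*_0$ divides $D(v)$.

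By Lemma \ref{lem:last}(d), $\rho_u=\beta\eta_m$, where $\beta=\rho_{u_{\le N-1}}$ does not involve $q_a$ and $\eta_m$ is formed from $x_3,\ldots,x_N$. Since all the currents of $u$ sum to zero, $-x_3D(v)$ is their sum over the bonds after that of $2$, up to and including that of $1$. This range contains the bond $(\hole,N)$, whose current is $-x_N\beta\eta_{m-1}$. As $e\ge1$, it does not contain the bond just before $B'$. Every other current is a multiple of $\eta_m$, again by Lemma \ref{lem:last}(d). Hence
\[
D(v)\equiv(x_N/x_3)\,\beta\,\eta_{m-1}\pmod{\eta_m}.
\]
So an irreducible factor of $g^*_0$ that meets axis $a$ divides both $\eta_m$ and $\eta_{m-1}$. On axis $a$ these restrict to the coprime polynomials $[m+1]_{q_a}$ and $[m]_{q_a}$, a contradiction.

\emph{Case 3: $v$ has the form \eqref{eq:formB}, and $a=2$.} Here $v=2\,\hole^m\,3\,\hole^r\,1\,\hole^e$ and $m_1=e$. By Corollary \ref{cor:sym}, $F$ is symmetric in $x_1,x_2,x_3$. We claim that $G$ is too, up to scalars.

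Take successively the lowest coefficient of $G$ in $x_{n-1},\ldots,x_3$. The result is not a monomial, because $G$ meets axis $1$. This operation commutes with $\sigma_1$, so $\sigma_1G$ meets axis $1$, and $\sigma_1G=G$ by Lemma \ref{lem:step1}.

Next, $G^{\tp}$ is a product of polynomials of prime components of $w'$ that do not meet axis $2$. So $\gamma_2=\gamma_3$, and Corollary \ref{cor:sym} gives $(\sigma_2G)^{\tp}=G^{\tp}$. If this is not constant, then $\sigma_2G=G$ because $F_{w'}$ is squarefree. If it is constant, then $\sigma_2G$ meets axis $1$ by Lemma \ref{lem:step2}, and again $\sigma_2G=G$. This proves the claim.

Taking successively the lowest coefficient of $G$ in $x_{n-1},\ldots,x_4$ gives the polynomial
\[
x_1^{\gamma_1}x_2^{\gamma_2}x_3^{\gamma_3}g(q_1,q_2)
=x_3^{\gamma_3}\bigl(x_1^{\gamma_1-e}x_2^{\gamma_2}h_e(x_1,x_2)+O(x_3)\bigr).
\]
By the claim, its set of monomials is symmetric. Hence $\gamma_1-e=\gamma_2=\gamma_3$, and it is divisible by $(x_1x_2x_3)^{\gamma_3}$. The quotient is
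\[
x_1^eg=h_e(x_1,x_2)+x_3G_1(x_1,x_2)+O(x_3^2).
\]
By symmetry it contains $x_1^{e-1}x_3$, so $G_1$ is a nonzero form of degree $e-1$. However, every bond in the sum $D(v)$ joins two holes, so $D(v)=0$. Since $g^*(q_1,0)=1$, Lemma \ref{lem:two} shows that $G_1(1,q_1)$ vanishes at all $e$ roots of $[e+1]_{q_1}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Equation \eqref{eq:main} follows from Propositions \ref{prop:formula} and \ref{prop:product}. A homogeneous polynomial is irreducible if it becomes irreducible when some variables are set to zero. So Theorem \ref{thm:main0} handles all prime states $w\not\sim2134\cdots n$. For the remaining one, set $y_2=y_3=\cdots=0$ in Proposition \ref{prop:rect}. This gives $h_{n-2}(x_1,x_2)-y_1h_{n-3}(x_1,x_2)$, which is linear in $y_1$ with coprime coefficients, and hence irreducible.

The lexicographically largest monomial $\x^\lambda$ of $F_w(\x;0)$ determines $w$ up to rotation. For prime $w$, equation \eqref{eq:axis} shows that $F_w(\x;0)$ is not a monomial, so $F_w$ is not proportional to a rate.
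\end{proof}

\section{Factorization of the $\z$-deformed probabilities}\label{sec:z}

By Section \ref{sec:background} and Proposition \ref{prop:formula}, the quotient $\widetilde F_w=\psi_w(\z)/\TF(w)$ is a polynomial. The next theorem extends \cite[Theorem 5.9]{KW} to all states. It shows in particular that the $\z$-Schubert polynomials of \cite{KW} are irreducible.

\begin{Th}\label{thm:z}
For every $w\in S_n$, and for suitable rotations of its prime components,
\[
\psi_w(\z)=\TF(w)\prod_{i=1}^{\nu}\widetilde F_{w^{(i)}},
\]
and each $\widetilde F_{w^{(i)}}$ is irreducible in $\CC[\x,\y,\z]$.
\end{Th}

\begin{proof}
The identity follows from Proposition \ref{prop:sum}, exactly as in Proposition \ref{prop:product}. Let $w$ be prime, and suppose that $\widetilde F_w=QR$. The part of $\widetilde F_w$ of top degree in $\z$ is a monomial in $\z$ times $F_w$. So the top parts of $Q$ and $R$ are monomials in $\z$ times polynomials $\LC(Q),\LC(R)\in\CC[\x,\y]$ with product $F_w$. By Theorem \ref{thm:main1} we may assume that $\LC(Q)$ is constant. We must show that $Q$ is constant.

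Let $\tau_a$ be the length of the maximal run of larger letters that follows $a$. The operators in \eqref{eq:exchange} do not raise the degree in $x_a$, so
\[
\deg_{x_a}\psi_w(\z)\le\deg_{x_a}\psi_{\id}(\z)=\tbinom{n-a}2+n-a.
\]
At $\y=0$ we have $\psi_w=\psi_{\id}\rho_w$, and $\rho_w$ contains every term of $\rho_{w_{\le a}}$. So Lemma \ref{lem:last}(b) gives
\[
\deg_{x_a}\psi_w\ge\tbinom{n-a}2+n-a-\tau_a.
\]
This also holds for $a=1$, where $\tau_1=n-1$. Since $\TF(w)/\xyFact(w)$ has degree $\tau_a$ in $x_a$, we obtain $\deg_{x_a}\widetilde F_w\le\deg_{x_a}F_w\le\deg_{x_a}R$. Thus $Q$ does not involve $\x$.

The chain and its normalization are preserved if we reverse the ring, replace each letter $a$ by $n+1-a$, and replace $(\x,\y)$ by $(-\y,-\x)$. This gives the corresponding lower bound for the degree in each $y_j$. The upper bound again follows from \eqref{eq:exchange}. So $Q$ does not involve $\y$ either.

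Now $Q$ is homogeneous, because $\psi_w(\z)$ is, so $Q$ is a monomial in $\z$. By Proposition \ref{prop:exchange}, rewritten in the variables $z_i$, the polynomial $\psi_w(\z)$ is invariant under a simultaneous translation of $\x,\y,\z$. It is therefore not divisible by any $z_i$, and $Q$ is constant.
\end{proof}

\section{Future questions}\label{sec:future}

Our theorems concern rings on which all letters are distinct. With repeated letters there are further factorizations. For example, Definition \ref{def:queue} gives $\rho_{1\hole2\hole3\hole}=(1+q_1)(1+q_2)(1+q_1q_2)$, although no two particles of this word are adjacent.

\begin{Prob}
Find the irreducible factors of the steady state probabilities for words with repeated letters.
\end{Prob}

\begin{Prob}
For which primes $p$ do the polynomials $F_w(\x;0)$ of Theorem \ref{thm:main0} remain irreducible over $\overline{\mathbb F}_p$?
\end{Prob}

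\appendix
\section{Technical results for Sections \ref{sec:product} and \ref{sec:proof}}\label{sec:technical}

\begin{Lemma}\label{lem:pass}
Suppose that $w$ begins with $b,1,2,\ldots,k$, where $b>k$. Suppose that $\phi_w=\Gamma_k(\xi_2,\ldots,\xi_{k+1})\Phi$, with $\Phi$ symmetric in $\xi_2,\ldots,\xi_{k+1}$. Let $w'$ be obtained by moving $b$ to just after $k$. Then
\[
\phi_{w'}=\Gamma_k(\xi_1,\ldots,\xi_k)\,\frac{A_k(\xi_{k+1})\prod_{i\le k}(1+\bar y_b\xi_i)}{\prod_{a\le k}(x_a-\bar y_b)}\;\partial_k\cdots\partial_1\Phi,
\]
and $\partial_k\cdots\partial_1\Phi$ is symmetric in $\xi_1,\ldots,\xi_{k+1}$.
\end{Lemma}

\begin{proof}
The symmetry is a standard property of divided differences; see \cite[Lemma 22]{C}. For the formula we use induction on $k$, the case $k=0$ being trivial. Put $c=\bar y_k$. We have
\[
\Gamma_k(\xi_2,\ldots,\xi_{k+1})=\Gamma_{k-1}(\xi_2,\ldots,\xi_k)\,A_{k-1}(\xi_{k+1})\prod_{j=2}^k(1+c\xi_j).
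\]
Move $b$ past $1,\ldots,k-1$ by the induction hypothesis, and then apply \eqref{eq:exchange} with $l=k$. The factor $A_{k-1}(\xi_k)A_{k-1}(\xi_{k+1})$ commutes with $\partial_k$. So the lemma reduces to the identity
\begin{equation}\label{eq:shift}
\partial_k\cdots\partial_1\Bigl(\Phi\prod_{j=2}^k(1+c\xi_j)\Bigr)=\prod_{j=1}^{k-1}(1+c\xi_j)\cdot\partial_k\cdots\partial_1\Phi .
\end{equation}
Let $\Phi_i=\partial_{i-1}\cdots\partial_1\Phi$, which is symmetric in $\xi_{i+1},\ldots,\xi_{k+1}$, and let
\[
\Theta_i=\partial_k\cdots\partial_i\Bigl(\Phi_i\prod_{j=i+1}^k(1+c\xi_j)\Bigr).
\]
For $i<k$, the Leibniz rule for $\partial_i$ gives
\[
\Theta_i=(1+c\xi_i)\Theta_{i+1}-c\,\Phi_i\,\partial_k\cdots\partial_{i+1}\prod_{j=i+2}^k(1+c\xi_j).
\]
The last term vanishes, because $k-i$ divided differences are applied to a polynomial of degree $k-i-1$. As $\Theta_k=\Phi_{k+1}$, we obtain \eqref{eq:shift}.
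\end{proof}

The second lemma prevents the roots of $[m+1]_s$ from being shared between two factors. It rests on the classical fact that $1-\omega$ is not a unit in the ring of algebraic integers when $\omega\ne1$ is a root of unity of prime power order.

\begin{Lemma}\label{lem:criterion}
Let $f=\sum_if_i(s,\mathbf r)t^i$ be an integer polynomial with constant term $1$, where $\mathbf r$ is a possibly empty list of variables. Suppose that $f_0=[m+1]_s\,c(\mathbf r)$ with $m\ge1$. Suppose also that for some $d\ge1$,
\[
f_1\equiv\cdots\equiv f_{d-1}\equiv0\quad\text{and}\quad f_d\equiv D(\mathbf r)\pmod{[m+1]_s},
\]
where $D\in\Z[\mathbf r]$ has a coefficient $\pm1$. Then in any factorization $f=gg^*$ over $\CC$, one of $g(s,0,0)$ and $g^*(s,0,0)$ is constant.
\end{Lemma}

\begin{proof}
Scale $g(s,t,\mathbf r)$ and $g^*(s,t,\mathbf r)$ to have constant term $1$. Then their coefficients are algebraic integers. Indeed, substituting rapidly increasing powers of one variable reduces this to the univariate case, where the reciprocals of the roots of $f$ are algebraic integers.

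At $t=0$ the variables separate, so $g(s,0,\mathbf r)=P(s)b(\mathbf r)$ and $g^*(s,0,\mathbf r)=P^*(s)b^*(\mathbf r)$. Here $PP^*=[m+1]_s$, and all four polynomials have constant term $1$. Suppose that neither $P$ nor $P^*$ is constant.

Join two roots of $[m+1]_s$ by an edge if their ratio has prime power order. This graph is connected. To see this, write the group of $(m+1)$st roots of unity as the product of its Sylow subgroups, and fix an element all of whose coordinates are nontrivial. Any nontrivial element can be changed into it one coordinate at a time, without passing through $1$. Hence some root $\zeta$ of $P$ is joined to a root of $P^*$. It follows that
\[
P^*(\zeta)=\prod_{P^*(\omega)=0}(1-\zeta/\omega)
\]
is nonzero and is not a unit.

Now $g(\zeta,t,\mathbf r)\,g^*(\zeta,t,\mathbf r)=D\,t^d+O(t^{d+1})$, and $g^*(\zeta,0,\mathbf r)\ne0$. So $g(\zeta,t,\mathbf r)=g_d(\mathbf r)t^d+O(t^{d+1})$, and $D=P^*(\zeta)\,g_d\,b^*$. The coefficients of $g_d$ and $b^*$ are algebraic integers. So $P^*(\zeta)$ divides every coefficient of $D$, including $\pm1$. This is a contradiction.
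\end{proof}

\end{document}
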